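\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\That}{\widehat{T}_g}
\newcommand{\calThat}{\widehat{\mathcal{T}}_g}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
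\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title{The skeleton of non-Archimedean Teichm\"uller space along the boundary of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ulirsch has shown that Outer space is a strong deformation retract of the space of marked Mumford curves, and has extended this retraction over the simplicial completion of Outer space. We extend it to $\R$-trees that are not simplicial, by completing the space of marked Mumford curves inside a Berkovich character variety. In residue characteristic zero the retraction extends over all trees with trivial arc stabilizers, in particular over every tree with dense orbits in the Culler--Morgan boundary. In positive residue characteristic it extends over the geometric ones, but for $g\geq 6$ Frobenius obstructs an extension over all of them.
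\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be the free group of rank $g\geq 2$ and let $K$ be a complete non-Archimedean field, possibly trivially valued. Mumford curves of genus $g$ with a marking of their fundamental group by $F$ are parametrized by Gerritzen's Teichm\"uller space, or \emph{Schottky space}, $S_g$ (see \cite{Ger,PT}). Passing to the skeleton of a curve maps $S_g$ to unnormalized Outer space $\CV_g$ \cite{CV}. Ulirsch \cite{Uli} adds to $S_g$ the curves that are not Mumford curves. He proves that the resulting space has as a strong deformation retract the tropical Teichm\"uller space $T_g^{trop}$ of \cite{CMV}, and he deduces that the Mumford locus retracts onto $\CV_g$.

The points of $T_g^{trop}$ are the minimal actions of $F$ on \emph{simplicial} metric trees with trivial edge stabilizers. The trees that govern the dynamics of $\Out(F)$, such as the attracting trees of fully irreducible automorphisms, still have trivial arc stabilizers, but their orbits are dense. This suggests the following question.

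\begin{quotation}
\emph{Does the retraction extend to trees that are not simplicial?}
\end{quotation}

\subsection*{A completion of the Mumford locus}
Let $\That$ be the set of all minimal isometric actions of $F$ on $\R$-trees with trivial arc stabilizers, including the action on a point. The \emph{covolume} $\vol(T)$ is the infimum of the total lengths of the marked metric graphs whose universal cover has an equivariant $1$-Lipschitz map to $T$. We give $\That$ the coarsest topology for which $\vol$ and all translation lengths $\ell_T(\gamma)$ are continuous. The inclusion $T_g^{trop}\rightarrow\That$ is continuous.

Put $G=\PGL_2$ and $\calX=\Hom(F,G)/\!/G$. For $\gamma\in F$ let $\tau_\gamma\in K[\calX]$ be the function $\tr^2/\det$ of the image of $\gamma$. A point $x\in\calX^{an}$ defines an action on a Bruhat--Tits tree with length function
\[
\trop(x)=\big(\log\max(1,|\tau_\gamma|_x)\big)_{\gamma\in F}\ ,
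\]
and $S_g$ is the preimage of $\CV_g$. We let $\calThat$ be the preimage of $\That$. Over the one-point tree we keep only those $x$ with $|\tr[\gamma,\gamma']-2|_x=1$ for some $\gamma,\gamma'$; this makes the fixed point unique. We give $\calThat$ the topology induced from $\calX^{an}\times\That$.

\subsection*{Tropicalization}

\begin{maintheorem}\label{thm_main}
Suppose that $K$ has residue characteristic zero. Then $\trop\colon\calThat\rightarrow\That$ has a continuous section $\sigma$ whose image is a strong deformation retract of $\calThat$. The homotopy is $\Out(F)$-equivariant and preserves the fibers of $\trop$. For every $f\in K[\calX]$, the maximum of $|f|$ on the fiber over $T$ is attained at $\sigma(T)$.
\end{maintheorem}

Let $D_g$ be the union of $\CV_g$ and of all non-trivial trees with dense orbits in its Culler--Morgan closure. On $D_g$ the covolume adds nothing to the topology, and we obtain a statement about the character variety alone.

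\begin{maincorollary}\label{cor_dense}
Suppose that $K$ has residue characteristic zero. Then $D_g$, with the topology of length functions, is an equivariant strong deformation retract of the subspace $\trop^{-1}(D_g)$ of $\calX^{an}$, and also of the closure of $S_g$ in this subspace.
\end{maincorollary}

\subsection*{Positive residue characteristic}
Ulirsch's theorem is insensitive to the residue characteristic. Theorem \ref{thm_main} is not.

\begin{maintheorem}\label{thm_p}
\begin{enumerate}[(i)]
\item For every $K$, the conclusion of Theorem \ref{thm_main} holds over the set of geometric trees in $\That$. This set contains $T_g^{trop}$.
\item If $K$ has positive residue characteristic and $g\geq6$, then $\trop$ has no continuous section over $D_g$.
\end{enumerate}
\end{maintheorem}

So for $g\geq 6$ the retraction extends over $\That$ if and only if the residue characteristic is zero.

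\subsection*{Complements and remarks}
\begin{enumerate}[1.]
\item Over $\CV_g$ we recover Ulirsch's result on the Mumford locus, for every $K$. Over the rest of $T_g^{trop}$ the two completions differ, since his fibers consist of curves and ours of characters. Our homotopy preserves fibers, so it remains continuous when pulled back to $T_g^{trop}$ with its cone complex topology. We do not consider infinite edge lengths.

\item The passage from valuations on character varieties to trees is due to Morgan and Shalen \cite{MoSh}. For $\SL_2(\mathbb{C})$, Manon \cite{Man} attaches a valuation to each marked metric graph, and March\'e and Simon \cite{MaSi} attach one to each measured lamination on a surface. The section $\sigma$ is an infimum of seminorms of Manon's type. Trees with trivial arc stabilizers and their quotient volume also appear in the metric completion of Outer space \cite{AK}.

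\item As in \cite[Section 6.1]{Ber} and \cite{ACP}, the homotopy moves a point through its orbits under a growing family of analytic groups. The main difficulty is to show that these orbits approach $\sigma(T)$. For this we prove an inequality in the spirit of Izumi's \cite{Izu}. The combination of a dimension count, a Liouville inequality and Wronskians is borrowed from Diophantine approximation (see \cite{Rot,CZ}). The graph maps in Section \ref{section_Frobenius} are modelled on those of Thurston \cite{Thu}.

\item We do not treat trees with non-trivial arc stabilizers. We also do not decide whether the bound $g\geq6$ can be lowered, or whether the covolume can be omitted from the topology outside $D_g$.
\end{enumerate}

\section{Trees and characters}

In this section we approximate a tree by finite graphs and attach to each graph a family of seminorms.

\subsection{Trees with trivial arc stabilizers}
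A non-trivial $T\in\That$ is very small, so it lies in the closure of $\CV_g$ \cite{CL,BF}. It is determined by $\ell_T$ up to a unique equivariant isometry \cite{CM}. We use the following results.

\begin{theorem}\label{thm_trees}
\begin{enumerate}[(i)]
\item \cite{Pau} Let $T_i,T\in\That$ with $\ell_{T_i}\rightarrow\ell_T$. Given finitely many $p,q,\ldots\in T$, there are $p_i,q_i,\ldots\in T_i$ with $d(p_i,\gamma q_i)\rightarrow d(p,\gamma q)$ for all these points and all $\gamma\in F$.
\item \cite[Theorem 0.3]{Hor} A tree $T$ in the closure of $\CV_g$ has trivial arc stabilizers if and only if it is the limit of trees $T_n\in\CV_g$ that have equivariant $1$-Lipschitz maps to $T$.
\item \cite[Theorem 5]{Lev} A tree in the closure of $\CV_g$ is a finite graph of actions. It is made of \emph{simplicial edges}, of which each segment meets finitely many, and of \emph{vertex trees}, possibly points, in which every orbit is dense.
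\end{enumerate}
\end{theorem}

When $T$ is a point, (i) follows from Helly's theorem, applied to small neighborhoods of the axes or fixed sets of the generators.

\begin{lemma}\label{lemma_rigid}
Let $T\in\That$ be non-trivial and $p\in T$. There are $\gamma_\pm\in F$ with the following property. If $z$ is a point of an $F$-tree containing $T$ and $d(z,\gamma_\pm z)\leq d(p,\gamma_\pm p)+\eps$, then $d(z,p)\leq\eps$.
\end{lemma}

\begin{proof}
The point $p$ lies on the axis of some $\gamma$. Take a hyperbolic element whose axis shares no end with that of $\gamma$, and conjugate it by $\gamma^{\pm n}$ for large $n$. The resulting $\gamma_\pm$ have disjoint axes $A_\pm$, and $p$ lies on the bridge between them. Now use $d(z,\gamma_\pm z)=\ell_T(\gamma_\pm)+2d(z,A_\pm)$.
\end{proof}

\subsection{Graphs over a tree}

\begin{definition}
A \emph{graph over $T$} is a simplicial tree $S$ with a free cocompact action of $F$ and an equivariant map $j\colon V(S)\rightarrow T$. We write $d(p,q)$ for $d(jp,jq)$ and give an edge $e$ from $p$ to $q$ the length $|e|=d(p,q)\geq 0$. A \emph{refinement} of $S$ is a graph $S'$ over $T$ with an equivariant inclusion $V(S)\subseteq V(S')$ that respects $j$. It is an \emph{$\eps$-refinement} if the endpoints of each edge $e$ of $S$ are joined in $S'$ by a path of length at most $|e|+\eps$.
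\end{definition}

We write $E=E(S)$ for the set of edges of $S/F$, each with an orientation, and we count edges in $S/F$. Let $d_S$ and $\ell_S$ denote path length and translation length in $S$, and put $\vol(S)=\sum_{e\in E}|e|$. Then $\vol(T)=\inf_S\vol(S)$, and we put
\[
\delta(S)=\vol(S)-\vol(T)\ .
\]

\begin{lemma}\label{lemma_approx}
Let $T\in\That$ and $\eps>0$.
\begin{enumerate}[(i)]
\item Finitely many graphs over $T$ have a common $\eps$-refinement. If they refine $S$, the inclusions can be made to agree on $V(S)$.
\item Given $S$, finitely many pairs $p,q\in V(S)$ and finitely many $\gamma\in F$, there is a refinement $S'$ with at most $3g+2|V(S)/F|$ edges such that $\delta(S')\leq\eps$, $d_{S'}(p,q)\leq d(p,q)+\eps$ and $\ell_{S'}(\gamma)\leq\ell_T(\gamma)+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a free $F$-set with finitely many orbits and an equivariant map $j$ to $T$. We claim that $V$ lies in the vertex set of a graph over $T$ in which finitely many prescribed distances are correct up to an arbitrarily small error. This is clear if $T$ is a point. Otherwise take maps $f_n\colon T_n\rightarrow T$ as in Theorem \ref{thm_trees}(ii). For each $p$ in a set of orbit representatives, take approximations $p_n\in T_n$ of $jp$. Lemma \ref{lemma_rigid} gives $f_n(p_n)\rightarrow jp$. Subdivide $T_n$ at the orbits of the $p_n$, map its vertices by $f_n$, and equivariantly attach an edge from $p_n$ to a new vertex $p$. For large $n$ this proves the claim, and (i) follows.

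For (ii) start from a graph $S_0$ with $\delta(S_0)<\eps/2$. Its edges cover $T$, by minimality. After subdividing and attaching edges of length zero, $V(S_0)$ contains $V(S)$ and a vertex over the axis or fixed set of each $\gamma$. Apply the claim to $V(S_0)$, with the edges of $S_0$ among the prescribed pairs. The convex hull of $V(S)$ in the result is covered by the paths that replace these edges, so its volume is at most $\vol(S_0)+\eps/2$. Finally erase its vertices of valence two outside $V(S)$. This increases no length and gives the bound on the number of edges.
\end{proof}

\subsection{Tuples and their neighborhoods}
Let $L$ be an algebraically closed, spherically complete extension of $K$ with $|L^\times|=\R_{>0}$, and let $O$ be its valuation ring. The Bruhat--Tits tree $\BT=G(L)/G(O)$ is the tree of closed discs in $L$, and its base point $o$ is the unit disc.

We view $y\in G$ as the operator of conjugation on $2\times2$ matrices. Its \emph{coefficients} are, up to sign, the functions $y_{ij}y_{kl}/\det y$. They generate $L[G]$, and their largest absolute value is $\|y\|=\ee^{d(o,yo)}$. For $t<1$ let $N(t)\subseteq G(O)$ be the normal subgroup of matrices $1+u$ with all $|u_{ij}|\leq t$. Put $N(1)=G(O)$.

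A \emph{tuple} on $S$ is a point $y\in G(L)^E$; a reversed edge carries the inverse element. For $p,q\in V(S)$ let $y_{pq}$ be the product along the path from $p$ to $q$. The map $\gamma\mapsto y_{p,\gamma p}$ defines a morphism $G^E\rightarrow\calX$ that is invariant under the gauge group $G^{V(S)/F}$. In this way $L[\calX]\subseteq L[G^E]$. For $P\in L[G^E]$ and $0\leq t\leq1$ put
\[
B(y,t)=\prod_{e\in E}N(t)\,y_e\,N(t)\qquad\textrm{and}\qquad|P|_{y,t}=\sup_{B(y,t)}|P|\ .
\]

\begin{lemma}\label{lemma_balls}
\begin{enumerate}[(i)]
\item For $y\in G(L)$ and $t<1$ we have $N(t)yN(t)=\{z:\|z-y\|\leq t\|y\|\}$. If $t\|y\|<1$, then $yN(t)y^{-1}\subseteq N(t\|y\|)$.
\item Expand $P\big((1+u_e)y_e(1+u'_e)\big)=\sum_aP_a(y)u^a$ in the entries of the $u_e$ and $u'_e$. Then
\begin{equation}\label{eq_Gauss}
|P|_{y,t}=\max_a|P_a(y)|\,t^{|a|}\ ,
\end{equation}
and this is a multiplicative seminorm. If $P$ is a polynomial of degree at most $\mu$ in the coefficients of a single $y_e$, then $|P|_{y,t}\geq t^{4\mu}|P|_{y,1}$.
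\item The number $|P|_{y,1}$ is the supremum of $|P|$ on $\{z:\|z_e\|\leq\|y_e\|\textrm{ for all }e\}$. It depends continuously on the $\|y_e\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cartan decomposition we may take $y=\diag(1,\theta)$ with $|\theta|\leq1$ in (i). If $\|z-y\|\leq t\|y\|$, then $z$ has a representative with $z_{11}=1$, $|z_{12}|,|z_{21}|\leq t$ and $|\det z-\theta|\leq t|\theta|$. Its factorization into lower triangular, diagonal and upper triangular matrices shows $z\in N(t)yN(t)$. The other inclusions are immediate.

In (ii), let $P$ have degree at most $\mu_e$ in the coefficients of $y_e$. After multiplication by the factors $\big(\det(1+u_e)\det(1+u'_e)\big)^{\mu_e}$, of Gauss norm one, the series is a polynomial of degree at most $4\mu_e$ in $(u_e,u'_e)$. So the claims are properties of Gauss norms.

For (iii), the function $P(k\diag(1,\theta)k')$ is a Laurent polynomial in $\theta$. The logarithm of its supremum over $k,k'\in G(O)$ is therefore convex in $\log|\theta|$. It is even, by the Weyl symmetry, so it grows with $\big|\log|\theta|\big|$.
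\end{proof}

Now let $x\in\calThat$ lie over $T$, and represent it by $\rho\colon F\rightarrow G(L)$. This representation is irreducible, so any two choices are conjugate over a common extension. We identify $T$ with the minimal subtree of $\rho$ in $\BT$. For a graph $S$ over $T$ choose \emph{frames} $h_p\in G(L)$ with $h_po=jp$ and $h_{\gamma p}=\rho(\gamma)h_p$. They define a tuple $y^S$ with $y^S_{pq}=h_p^{-1}h_q$. We write $|P|_{S,t}$ for $|P|_{y^S,t}$. On $K[\calX]$ this seminorm depends neither on the frames nor on $L$ and $\rho$.

\section{Construction of the homotopy}

In this section $K$ is arbitrary. We construct the section and the homotopy, and we reduce their continuity to a statement about a single fiber.

\subsection{Folding}
A refinement $S'$ of $S$ gives a morphism $\pi\colon G^{E(S')}\rightarrow G^E$, by multiplying along paths. We always extend the frames from $S$ to $S'$, so that $\pi(y^{S'})=y^S$, and we write $P$ for $P\circ\pi$.

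\begin{lemma}\label{lemma_fold}
Let $y'$ be a tuple on $S'$ with $\|y'_e\|=\ee^{|e|}$ for all edges, let $y=\pi(y')$, and let $t<1$. For $e\in E$ let $\lambda_e$ be the length of its path in $S'$.
\begin{enumerate}[(i)]
\item If $\|y_e\|\geq\ee^{\lambda_e-\eps}$ for all $e\in E$ and $\ee^\eps t<1$, then $\pi B(y',t)\subseteq B(y,\ee^\eps t)$.
\item Let $A\subseteq E$, let $\nu$ be the volume of the union of the paths of its edges in $S'/F$, and put $s=t\exp(\nu-\sum_{e\in A}\lambda_e)$. Then every family $z_e\in N(s)y_eN(s)$, for $e\in A$, extends to a tuple in $\pi B(y',t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lemma_balls}(i) by changing one factor of each product at a time.

For (ii) subdivide $S/F$ so that its map to $S'/F$ sends edges to edges, and pull back $y'$. Call the pieces of the edges in $A$ \emph{prescribed}. Writing $z_e=ky_ek'$, we put $k$ on the first piece of $e$ and $k'$ on the last. We show that the prescribed values extend to a tuple which, after a gauge transformation in $N(t)$, is pulled back from $B(y',t)$.

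By \cite{Sta} the map is a sequence of folds followed by an embedding. It is a homotopy equivalence, so each fold identifies edges $e_1,e_2$ with a common origin $p$ and distinct endpoints $q_1,q_2$, say with $q_2\neq p$. We use induction on the number of folds, the case of an embedding being clear. If $e_1$ and $e_2$ are not both prescribed, the values descend to the folded graph unchanged. If both are, then $z_{e_1}^{-1}z_{e_2}\in N(s\ee^{|e_1|})$ by Lemma \ref{lemma_balls}(i). The gauge transformation by this element at $q_2$ makes the two values equal, and again the values descend. In this case $s$ is multiplied by $\ee^{|e_1|}$ and the total prescribed length drops by $|e_1|$, so the induction hypothesis applies.

Gauge transformations at the subdivision vertices do not change the products along the edges of $S$. Those at the original vertices can be carried out on $S'$, because $V(S)\subseteq V(S')$, and they preserve $B(y',t)$.
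\end{proof}

For $A=E$ we have $\nu\geq\vol(T)$. Moreover, every point of $B(y',t)$ is a center of it. So for an $\eps$-refinement we obtain
\begin{equation}\label{eq_thick}
B\big(z,\ee^{-\delta(S)-|E|\eps}t\big)\subseteq\pi B(y^{S'},t)\qquad\textrm{for all }z\in\pi B(y^{S'},t)\ .
\end{equation}

\subsection{The limit seminorms}
For $P\in L[G^E]$ and $0\leq t\leq 1$ define
\[
|P|_t=\inf_{S'}|P|_{S',t}\ ,
\]
where $S'$ runs through the refinements of $S$. Let $S''$ be an $\eps$-refinement of $S'$. If $\ee^\eps t<1$, then $|P|_{S'',t}\leq|P|_{S',\ee^\eps t}$. For $t=1$, Lemma \ref{lemma_balls}(iii) bounds $|P|_{S'',1}$ by the value that $|P|_{S',1}$ takes after each edge is lengthened by $\eps$.

Hence $|P|_t$ is the limit of $|P|_{S',t}$ along the net of common $\eps$-refinements from Lemma \ref{lemma_approx}(i). It follows that $|\cdot|_t$ is a multiplicative seminorm, that it does not change when $S$ is refined, and that $\log|P|_t$ is convex and non-decreasing in $\log t$. From \eqref{eq_thick} we get
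\begin{equation}\label{eq_sandwich}
|P|_{S,\ee^{-\delta(S)}t}\leq|P|_t\leq|P|_{S,t}\qquad\textrm{for }t<1\ .
\end{equation}

Let $H(x,t)\in\calX^{an}$ be the restriction of $|\cdot|_t$ to $K[\calX]$; it is independent of $S$. By Lemma \ref{lemma_balls}(iii), the definition of $H(x,1)$ involves only edge lengths. It therefore gives a point $\sigma(T)$ for every $T\in\That$, whether or not we know a point $x$ over $T$. Both constructions are $\Out(F)$-equivariant.

For $\gamma\neq1$ we have $|\tau_\gamma|_{S,1}=\ee^{\ell_S(\gamma)}$. Indeed, for positive edge lengths a general tuple sends the edges at each vertex in distinct directions and so embeds $S$ in $\BT$; the remaining case follows by continuity. By Lemma \ref{lemma_approx}(ii),
\begin{equation}\label{eq_tau}
|\tau_\gamma|_{\sigma(T)}=\ee^{\ell_T(\gamma)}\ .
\end{equation}
Write $\sigma(0)$ for the value of $\sigma$ at the one-point tree. It is the supremum norm on $G(O)^g$, so it satisfies the condition on commutators, and $\sigma(0)\leq\sigma(T)$ as seminorms for all $T$. Thus $\sigma$ is a section of $\trop\colon\calThat\rightarrow\That$. The inequalities
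\begin{equation}\label{eq_order}
x=H(x,0)\leq H(x,t)\leq H(x,1)=\sigma(T)
\end{equation}
show that $H$ preserves each fiber, that $\sigma(T)$ is its greatest point, and that $H(\sigma(T),t)=\sigma(T)$.

\subsection{Continuity}

\begin{definition}
A tree $T\in\That$ is \emph{tame} if $\lim_{t\rightarrow1}H(x,t)=\sigma(T)$ for every $x\in\calThat$ over $T$.
\end{definition}

\begin{proposition}\label{prop_tame}
The conclusion of Theorem \ref{thm_main} holds over the set of tame trees.
\end{proposition}

\begin{proof}
By \eqref{eq_order} it remains to show that $H$ and $\sigma$ are continuous as maps to $\calX^{an}$. Let $(x_i,t_i)\rightarrow(x,t)$ be a net, lying over $T_i\rightarrow T$, and let $f\in K[\calX]$. We may pass to subnets freely.

Fix a graph $S$ over $T$. By Theorem \ref{thm_trees}(i), the same simplicial tree becomes a graph $S_i$ over $T_i$ in such a way that all distances between vertices converge. The tuples $y^{S_i}$ eventually lie in a compact subset of $(G^E)^{an}$, so we may assume that they converge. The limit has character $x$ and gives an equivariant map $V(S)\rightarrow\BT$ with the same distances as $j$. This map is $j$, by Lemma \ref{lemma_rigid} or by uniqueness of the fixed point. Now \eqref{eq_Gauss} gives $|f|_{S_i,s_i}\rightarrow|f|_{S,s}$ whenever $s_i\rightarrow s<1$. Also $|f|_{S_i,1}\rightarrow|f|_{S,1}$. Taking the infimum over $S$, we find
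\[
\limsup|f|_{H(x_i,t_i)}\leq|f|_{H(x,t)}\ .
\]

For $t=0$ the opposite bound follows from $H(x_i,t_i)\geq x_i$. For $t>0$ take $s<t$ and choose $S$ with $\ee^{\delta(S)}s<t$. Since covolumes converge, $\delta(S_i)\rightarrow\delta(S)$, and \eqref{eq_sandwich} gives
\[
\liminf|f|_{H(x_i,t_i)}\geq|f|_{S,s}\geq|f|_{H(x,s)}\ .
\]
As $s\rightarrow t$, the right side tends to $|f|_{H(x,t)}$, by convexity if $t<1$ and by tameness if $t=1$. So $H$ is continuous.

Finally let $T_i\rightarrow T$. As above, the points $\sigma(T_i)$ eventually lie in a compact set. A cluster point $x$ has length function $\ell_T$ and satisfies $x\geq\sigma(0)$, so it lies in $\calThat$. Along a subnet, $x=\lim H(\sigma(T_i),1)=H(x,1)=\sigma(T)$.
\end{proof}

\subsection{The defect and coordinates}\label{section_coordinates}
Fix $x$, $T$ and $S$. Put
\[
|P|_+=|P|_1\ ,\qquad|P|_-=\sup_{t<1}|P|_t\ ,\qquad\psi(P)=\log|P|_+-\log|P|_-\ .
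\]
By \eqref{eq_sandwich}, both $|\cdot|_\pm$ are absolute values, and they extend to the function field of $G^E$. For regular $P$ we have $|P(y^S)|\leq|P|_-\leq|P|_+$. To prove tameness we must show that the \emph{defect} $\psi$ vanishes on $K[\calX]$.

By Lemma \ref{lemma_approx}(ii), $\|y_{pq}\|=\ee^{d(p,q)}$ at all three points $y^S$, $|\cdot|_-$ and $|\cdot|_+$. Given finitely many pairs $(p,q)$, choose $k,k'\in G(O)$ so general that the lower left entry of each $ky^S_{pq}k'$ is a largest one. This entry is then a largest one at $|\cdot|_\pm$ as well. Define rational functions $\alpha_{pq},\beta_{pq},\theta_{pq}$ on $G^E$ by
\[
ky_{pq}k'\colon z\longmapsto\alpha_{pq}+\frac{\theta_{pq}}{z-\beta_{pq}}\ .
\]
They have the following properties.
\begin{itemize}
\item At the three points we have $|\alpha_{pq}|,|\beta_{pq}|\leq1$ and $|\theta_{pq}|=\ee^{-d(p,q)}$. In particular $\psi(\theta_{pq})=0$.
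\item The functions $1/\theta$, $\alpha/\theta$ and $\beta/\theta$ are linear in the coefficients of $y_{pq}$. Conversely, $\theta$ times any coefficient is a polynomial over $O$ of degree at most two in each of $\alpha,\beta,\theta$.
\item The point $ky_{pq}o$ is the disc with center $\alpha_{pq}$ and radius $|\theta_{pq}|$. So if $[jp,jq]$ and $[jp,jq']$ share a segment of length $r$, then $|\alpha_{pq}-\alpha_{pq'}|_+\leq\ee^{-r}$. The same holds for $\beta$ at the other end.
\end{itemize}

\section{Residue characteristic zero}

In this section we show that all trees are tame in residue characteristic zero. We first bound the defect of a polynomial by its degree. A dimension count improves this bound for polynomials with little cancellation. Wronskians carry the improvement over to determinants of traces, and a second count to all functions. Only the last two steps use the characteristic. The one-point tree is tame by \eqref{eq_sandwich}, so we assume that $T$ is non-trivial.

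\subsection{A counting lemma}
The \emph{length} of $\bigoplus O/c_iO$ is $-\sum\log|c_i|$; it is additive on finitely presented torsion modules. Let $R$ be a finitely generated $L$-domain of dimension $d$ with absolute values $|\cdot|_-\leq|\cdot|_+$. For a finitely generated $O$-module $M\subseteq R$, let $\Delta_\pm(M,r)$ be the length of $M$ modulo its elements with $|\cdot|_\pm\leq\ee^{-r}$. Since $L$ is spherically complete, $M$ has a basis that is orthogonal for a given norm. Hence
\begin{equation}\label{eq_length}
\Delta_\pm(M,r)=\max\big(Nr+\log|f_1\wedge\cdots\wedge f_N|_\pm\big)\ ,
\end{equation}
where $N\geq0$ and the $f_i$ run through any generating set of $M$. We write $M^k$ for the span of all products of $k$ elements of $M$.

\begin{lemma}\label{lemma_count}
Let $1\in M$ and $|\cdot|_+\leq1$ on $M$. Suppose that $\eta>0$ and an integer $A\geq1$ satisfy
\[
\Delta_-(M^k,Ak\eta)\geq\Delta_+(M^k,k\eta)\qquad\textrm{for all }k\geq1\ .
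\]
Then every $h\in M$ with $|h|_+\geq\ee^{-\eta}$ has $\psi(h)\leq(A+1)^{d+2}\eta$.
\end{lemma}

\begin{proof}
Put $\Delta(k)=\Delta_+(M^k,k\eta)$. Then $0<\Delta(k)=O(k^{d+1})$. Suppose that $|h|_-\leq\ee^{-JA\eta}$ for an integer $J\geq1$, and let $k=Jn$. Consider the modules
\[
M_i=\sum_{i\leq i'<J}h^{i'n}M^k\ \subseteq\ M^{(A+1)k}\qquad\textrm{and}\qquad I=\big\{|\cdot|_+\leq\ee^{-(A+1)k\eta}\big\}\ .
\]
If $P\in M^k$ and $h^{in}P\in M_{i+1}+I$, then division by $h^{in}$ gives $|P+h^nQ|_+\leq\ee^{-Ak\eta}$ for some $Q\in R$ with $|Q|_+\leq1$. Since $|h^n|_-\leq\ee^{-Ak\eta}$, we get $|P|_-\leq\ee^{-Ak\eta}$. So each of the $J$ quotients $(M_i+I)/(M_{i+1}+I)$ has length at least $\Delta_-(M^k,Ak\eta)$. Therefore
\[
\Delta\big((A+1)k\big)\geq J\Delta(k)\ .
\]
Iteration forces $J\leq(A+1)^{d+1}$. Hence $\psi(h)\leq-\log|h|_-\leq\big((A+1)^{d+1}+1\big)A\eta$.
\end{proof}

\subsection{A Liouville inequality}
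Let $d^\circ(p,q)$ be the length of the part of $[jp,jq]$ that lies in vertex trees. This is a pseudometric with $d^\circ\leq d$. A function $P\in L[G^E]$ has \emph{height at most $b$} if it is an $L$-linear combination of products $c_1\cdots c_r$, where $c_i$ is a coefficient of $y_{p_iq_i}$ and $\sum d^\circ(p_i,q_i)\leq b$.

\begin{proposition}\label{prop_Liouville}
If $P\neq0$ has height at most $b$, then $\psi(P)\leq4m^2b$, where $m=3g+2|V(S)/F|$.
\end{proposition}

\begin{proof}
Let $S_1$ be a refinement with at most $m$ edges, on which $P$ has degree $\mu_e$ in the coefficients of the edge $e$. We first show that
\begin{equation}\label{eq_weighted}
\psi(P)\leq4\sum_{e\in E(S_1)}\mu_e\min\big(m|e|,\delta(S_1)\big)\ .
\end{equation}
Number the edges $e_1,e_2,\ldots$ by increasing length. Let $S'$ be an $\eps$-refinement of $S_1$, let $\ee^\eps t<1$, and put $D=\pi B(y^{S'},t)\subseteq B(y^{S_1},1)$. Let $C_i$ be the supremum of $|P|$ on those tuples in $B(y^{S_1},1)$ whose first $i$ entries extend to a point of $D$.

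Apply Lemma \ref{lemma_fold}(ii) at a point $z\in D$, with $A=\{e_1,\ldots,e_i\}$ or with all edges. It shows that the $i$-th entry may vary in $N(s_i)z_{e_i}N(s_i)$ while the earlier ones stay fixed, where
\[
s_i=t\exp\big(-\min(m|e_i|,\delta(S_1))-m\eps\big)\ .
\]
By Lemma \ref{lemma_balls}(ii), $C_i\geq s_i^{4\mu_{e_i}}C_{i-1}$. We have $C_0\geq|P|_+$, and the last $C_i$ is $|P|_{S',t}$. Passing to the limit over $S'$ and then letting $t\rightarrow1$ gives \eqref{eq_weighted}.

By Lemma \ref{lemma_approx}(ii) we can let $S_1$ vary in a sequence along which $\delta(S_1)\rightarrow0$ and $d_{S_1}(p,q)\rightarrow d(p,q)$ for all pairs that occur in $P$. We may assume that the number of edges is constant and that each edge length converges. If the limit is positive, then $\mu_e$ stays bounded and the term of $e$ in \eqref{eq_weighted} tends to zero.

Call the other edges short. Simplicial edges of $T$ have trivial stabilizers, so the translates of the short edges cover only a set of measure $o(1)$ in each of them. The path from $p$ to $q$ covers $[jp,jq]$, so its edges that are not short have total length at least $d(p,q)-d^\circ(p,q)-o(1)$. Its short edges therefore have total length at most $d^\circ(p,q)+o(1)$. Hence $\mu_e|e|\leq b+o(1)$ for each short $e$, and the claim follows.
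\end{proof}

\subsection{Polynomials with little cancellation}

\begin{proposition}\label{prop_Izumi}
Suppose that every vertex tree contains a point of $jV(S)$. Let $P$ be a polynomial over $O$ of degree at most $\mu_e$ in the coefficients of each $y_e$, and put $\Lambda=\sum_e\mu_e|e|$. If $\eta>0$ and an integer $n\geq1$ satisfy
\[
\Lambda\leq2^n\eta\qquad\textrm{and}\qquad|P|_+\geq\ee^{\Lambda-\eta}\ ,
\]
then $\psi(P)\leq Cn^C\eta$, where $C$ depends only on the number of edges of $S$.
\end{proposition}

\begin{proof}
We approximate the direction of each edge at $n+1$ scales. Let $e$ run from $p$ to $q$ and put $r_i=2^{i-n}|e|$. For $0\leq i<n$ take the point of $[jp,jq]$ at distance $r_i$ from $jp$. If it lies inside a simplicial edge of $T$, move it forward until it reaches the end of that edge or $jq$. Then choose $q_i\in V(S)$ with $jq_i$ within $r_i/2$ of it, using density of orbits in the vertex trees. Put $q_n=q$; if $|e|=0$, put all $q_i=q$. Then $d^\circ(p,q_i)\leq2r_i$, and $[jp,jq_i]$ shares with $[jp,jq]$ a segment of length $r_i/2$.

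In the coordinates of Section \ref{section_coordinates} write
\[
\alpha_{pq}=\alpha_{pq_0}+\sum_{i=1}^n\big(\alpha_{pq_i}-\alpha_{pq_{i-1}}\big)\ ,
\]
and decompose $\beta_{pq}$ in the same way from the other end. Call these summands and $\theta_{pq}$ the \emph{basic functions} of $e$. Each has $|\cdot|_+\leq1$ and is a quotient of regular functions whose denominator has defect zero. Numerator and denominator have height at most $b$, where:
\begin{itemize}
\item $b=2r_0$ for the two initial summands;
\item $b=3r_i$ for the $i$-th differences, which have $|\cdot|_+\leq\ee^{-r_i/4}=\ee^{-b/12}$;
\item $b=|e|$ for $\theta_{pq}$, which has $|\cdot|_+=\ee^{-b}$.
\end{itemize}

Let $M$ be the $O$-span of the monomials in which every basic function of every $e\in E$ has exponent at most $2\mu_e$. It contains $h=P\prod_e\theta_e^{\mu_e}$, and we have $|h|_+\geq\ee^{-\eta}$ and $\psi(h)=\psi(P)$.

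Let $M'\subseteq M^k$ be spanned by those monomials of $M^k$ that have $|\cdot|_+>\ee^{-k\eta}$. In such a monomial, the exponent of a basic function times its $b$ is at most $12k\eta$. For the initial summands this holds because $2k\mu_e\cdot2^{1-n}|e|\leq4k\eta$, and for the others by the bounds on their absolute values. There are $(2n+3)|E|$ basic functions. So over a common denominator of defect zero, all elements of $M'$ have numerators of height at most $12(2n+3)|E|k\eta$.

Proposition \ref{prop_Liouville} now gives $\psi\leq(A-1)k\eta$ on $M'$, for an integer $A\leq C'n$ with $C'$ depending only on $|E|$. Consequently
\[
\Delta_+(M^k,k\eta)=\Delta_+(M',k\eta)\leq\Delta_-(M',Ak\eta)\leq\Delta_-(M^k,Ak\eta)\ .
\]
Apply Lemma \ref{lemma_count} to the ring obtained from $L[G^E]$ by inverting the denominators. Its dimension $3|E|$ does not depend on $n$.
\end{proof}

\subsection{Wronskians}
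From now on the residue characteristic is zero, so that $\Q\subseteq O$. A \emph{trace monomial} is a product $m=\prod\tr(\gamma_i)$, with $\gamma_i\neq1$ and with $\prod\gamma_i$ trivial in $H_1(F,\Z/2)$, computed on a lift to $\SL_2$. It lies in $\Q[\calX]$. Put $\ell_T(m)=\frac12\sum\ell_T(\gamma_i)$, and define $\ell_S(m)$ likewise. By \eqref{eq_tau} we have $|m|_+=\ee^{\ell_T(m)}$. If the reduced loops $\gamma_i$ together cross each edge $e$ exactly $2\mu_e$ times, then $m$ is an integral polynomial of degree $\mu_e$ in the coefficients of $y_e$, and $\sum\mu_e|e|=\ell_S(m)$.

\begin{proposition}\label{prop_Wronskian}
There is a constant $C$, depending only on $T$, with the following property. Let $m_1,\ldots,m_N$ be linearly independent trace monomials. Put $\omega=m_1\wedge\cdots\wedge m_N$ and $\Lambda=\sum\ell_T(m_i)$. If $\Lambda<2^n\eta$ with $n\geq1$ and $|\omega|_+>\ee^{\Lambda-\eta}$, then
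\[
|\omega|_-\geq\ee^{-Cn^C\eta}\,|\omega|_+\ .
\]
\end{proposition}

\begin{proof}
Let $t<1$ be so close to $1$ that $t^{N^2}|\omega|_+>\ee^{\Lambda-\eta}$. By Lemma \ref{lemma_approx}(ii) there is a graph $S$ that meets every vertex tree, whose number of edges is bounded in terms of $T$, and for which $t<\ee^{-\delta(S)}$. We can also arrange that $\Lambda_S=\sum\ell_S(m_i)$ satisfies $\Lambda_S\leq2^n\eta$ and $t^{N^2}|\omega|_+\geq\ee^{\Lambda_S-\eta}$.

A \emph{Wronskian} is a determinant $W=\det\big((m_i)_{a_j}\big)$ of Taylor coefficients as in Lemma \ref{lemma_balls}(ii), and its order is $\ord W=\sum|a_j|$. It is an integral polynomial, with degree bounds $\mu_e$ that satisfy $\sum\mu_e|e|=\Lambda_S$. By \eqref{eq_Gauss},
\begin{equation}\label{eq_minors}
|\omega|_{y,t}=\max_W|W(y)|\,t^{\ord W}\ .
\end{equation}

We first find a Wronskian that is large for $|\cdot|_+$. Let $S'$ be an $\eps$-refinement of $S$. Take a basis of the span of the $m_i$ that is orthonormal for $|\cdot|_{S',1}$, and view its elements as functions of $(k_e,k'_e)\in\GL_2(O)^{2E(S')}$ by evaluating them on $(k_ey^{S'}_ek'_e)$. Their reductions are linearly independent. In characteristic zero, $N$ linearly independent polynomials have linearly independent jets of order less than $N$ at a general point \cite[Lemma 1]{Rot}. So a general $y'\in B(y^{S'},1)$ satisfies
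\[
|\omega|_{y',s}\geq s^{N^2}|\omega|_{S',1}\geq s^{N^2}|\omega|_+\qquad\textrm{for all }s<1\ .
\]
For general $y'$ the tuple $y=\pi(y')$ also has $\|y_e\|\geq\|y^S_e\|$. Lemma \ref{lemma_fold}(i) then gives $|\omega|_{y,t}\geq(\ee^{-\eps}t)^{N^2}|\omega|_+$. By \eqref{eq_minors}, some $W$ satisfies
\[
|W|_{S',1}\,t^{\ord W}\geq(\ee^{-\eps}t)^{N^2}|\omega|_+\ .
\]
For $\eps\leq1$ the numbers $|W|_{S',1}$ are uniformly bounded, so only finitely many $W$ can occur here. In the limit over $S'$ we find a single $W$ with
\begin{equation}\label{eq_large}
|W|_+\,t^{\ord W}\geq t^{N^2}|\omega|_+\ .
\end{equation}
In particular $|W|_+\geq\ee^{\Lambda_S-\eta}$, and Proposition \ref{prop_Izumi} gives $\psi(W)\leq Cn^C\eta$.

Now let $\ee^{\delta(S)}t<s<1$. For small $\eps$, \eqref{eq_thick} gives $B(z,t)\subseteq\pi B(y^{S'},s)$ for every $z\in\pi B(y^{S'},s)$. By \eqref{eq_minors} we get $|W|_s\,t^{\ord W}\leq|\omega|_{S',s}$. The upper limit of the right side over $S'$ is at most $|\omega|_s$, as one sees in a basis that is orthogonal for $|\cdot|_s$. Letting $s\rightarrow1$ and using \eqref{eq_large}, we obtain
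\[
|\omega|_-\geq|W|_-\,t^{\ord W}\geq\ee^{-Cn^C\eta}\,t^{N^2}|\omega|_+\ .
\]
Finally let $t\rightarrow1$.
\end{proof}

\subsection{Vanishing of the defect}

\begin{lemma}\label{lemma_traces}
For $0\neq f\in L[\calX]$ there is $\Lambda_0>0$ with the following property. For every $\eta>0$ we can write $f=\sum c_im_i$, where $c_i\in L$ and the $m_i$ are trace monomials with $\ell_T(m_i)<\Lambda_0$ and $|c_im_i|_+\leq\ee^\eta|f|_+$.
\end{lemma}

\begin{proof}
Write $f$ as a linear combination of $f_1,\ldots,f_r\in\Q[\calX]$ and take $\Lambda_0>0$ with all $|f_j|_+<\ee^{\Lambda_0}$. Choose $S$ with $|f|_{S,1}\leq\ee^\eta|f|_+$ and all $|f_j|_{S,1}<\ee^{\Lambda_0}$.

The ring $L[\SL_2^E]$ has a basis of monomials in the matrix entries, namely those not divisible by the product of the two diagonal entries of any factor. Give a monomial of multidegree $(\nu_e)$ the weight $\exp(\sum\nu_e|e|/2)$. The resulting maximum norm is multiplicative, because its reduction is the coordinate ring of a product of copies of $\SL_2$ and of the cone $\det=0$. So it is the supremum norm on $\{\|z_e\|\leq\ee^{|e|}\}$, that is, $|\cdot|_{S,1}$. Hence each term of $f$ has norm at most $\ee^\eta|f|_+$. Its monomial has even multidegree, and it has weight less than $\ee^{\Lambda_0}$ since it occurs in some $f_j$.

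Now apply the Reynolds operator of the gauge group, which is defined over $\Q$ and fixes $f$. By the first fundamental theorem for $\SL_2$, it turns a monomial of multidegree $(\nu_e)$ into a rational combination of products of traces of closed paths that together cross each $e$ exactly $\nu_e$ times. These are rational multiples of trace monomials with $\ell_T\leq\sum\nu_e|e|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $0\neq f\in L[\calX]$ and $n\geq1$. Apply Lemma \ref{lemma_traces} with $\eta=2^{-n}\Lambda_0$, and scale $f$ so that $|f|_+=\ee^{-\eta}$. Let $M$ be the $O$-span of $1$ and the $c_im_i$. Then $f\in M$, and $M^k$ is generated by multiples $cm$ of trace monomials with $|cm|_+\leq1$ and $\ell_T(m)<k\Lambda_0$.

Choose $N$ such generators that attain the maximum in \eqref{eq_length} for $\Delta_+(M^k,k\eta)$. This maximum is positive, so their wedge product has $|\cdot|_+>\ee^{-Nk\eta}$. As each of them has $|\cdot|_+\leq1$, the underlying trace monomials satisfy the hypotheses of Proposition \ref{prop_Wronskian}, with $Nk\eta$ in place of $\eta$. By \eqref{eq_length} again,
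\[
\Delta_-(M^k,Ak\eta)\geq\Delta_+(M^k,k\eta)\qquad\textrm{for }A=1+\lceil Cn^C\rceil\ .
\]
Lemma \ref{lemma_count}, applied to $L[\calX]$, gives
\[
\psi(f)\leq(Cn^C+3)^{3g}\,2^{-n}\Lambda_0\ .
\]
Letting $n\rightarrow\infty$ we find $\psi(f)=0$. So every tree is tame, and Proposition \ref{prop_tame} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dense}]
Very small trees with dense orbits have trivial arc stabilizers and covolume zero \cite[Lemma 4.2 and Proposition 2.2]{LL}. By Theorem \ref{thm_trees}(i) the covolume is upper semicontinuous in the length function, so it is continuous where it vanishes. It is also continuous on the open set $\CV_g$. Hence the two topologies on $D_g$ agree, and the first claim is a restriction of Theorem \ref{thm_main}. The homotopy preserves $S_g$, and therefore its closure. This closure contains $\sigma(D_g)$, because $\CV_g$ is dense in $D_g$.
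\end{proof}

\section{Positive residue characteristic}

In this section we prove both parts of Theorem \ref{thm_p}.

\subsection{Geometric trees}
Fix a basis $a_1,\ldots,a_g$ of $F$. A tree $T$ is \emph{geometric} if it has a finite subtree $Y$, meeting each $a_iY$, such that $T$ is obtained from $F\times Y$ by gluing along the partial isometries $a_i\colon Y\cap a_i^{-1}Y\rightarrow Y\cap a_iY$. In that case every isometric embedding of $Y$ into an $F$-tree that respects these partial isometries extends to an equivariant $1$-Lipschitz map on $T$ \cite[Theorem I.1]{GL}. The trees in $T_g^{trop}$ are geometric.

\begin{proof}[Proof of Theorem \ref{thm_p}(i)]
We show that a geometric $T\in\That$ is tame. Conjugate $\rho$ so that $o\in Y$. Let $S$ be the Cayley tree, with its base vertex sent to $o$ and framed by $1$. Then $G^E=\Hom(F,G)$ and $y^S=\rho$.

Choose a finite set $\Sigma\subseteq F$, containing the basis, so large that the numbers $\|\rho(\gamma)\|$ for $\gamma\in\Sigma$ determine $Y$ and its partial isometries. For each $\gamma\in\Sigma$ pick a largest coefficient $c_\gamma$ of $\rho(\gamma)$, and consider the reduced affinoid
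\[
Z=\big\{\rho':\|\rho'(\gamma)\|=|c_\gamma(\rho')|=\|\rho(\gamma)\|\textrm{ for all }\gamma\in\Sigma\big\}\ .
\]
For every point $\rho'$ of $Z$ there is an equivariant $1$-Lipschitz map from $T$ to the tree of $\rho'$ that fixes $o$. By Lemma \ref{lemma_balls}(iii) this gives $|P(\rho')|\leq|P|_+$ for all regular $P$. Since $|\cdot|_+$ is itself a point of $Z$, it is the supremum norm on $\mathcal{O}(Z)$.

Let $Z_\rho$ be the formal fiber of $\rho$. We claim that $\sup_{Z_\rho}|f|=|f|_+$ for $f\neq0$. Take a Noether normalization $\nu$ of $Z$ with $\nu(\rho)=0$. The set $Z_\rho$ is open and closed in the preimage of the open unit polydisc, so it maps onto that polydisc. Moreover $f$ divides a non-zero element $Q$ of the Tate algebra. By multiplicativity, $|f(z)|/|f|_+\geq|Q(\nu z)|/|Q|_+$, and the right side has supremum $1$ on $Z_\rho$.

It remains to show that for every $\rho'\in Z_\rho(L)$ there is $t<1$ with $|f(\rho')|\leq|f|_t$. The ring of power-bounded functions on $Z$ is topologically finitely generated over $O$ \cite[Section 6.4.3]{BGR}. So there is $t<1$ with
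\begin{equation}\label{eq_Schwarz}
|\varphi(\rho')-\varphi(\rho)|\leq t\,|\varphi|_+\qquad\textrm{for all }\varphi\in\mathcal{O}(Z)\ .
\end{equation}
This inequality persists for fractions whose denominator has the same absolute value at $\rho$ as at $|\cdot|_+$.

Let $S'$ be any refinement, and let $p$ represent an orbit of new vertices. Then $jp$ lies on a segment $[o,\rho(\gamma)o]$, say at distance $r$ from $o$. Let $\alpha$ and $k$ be as in Section \ref{section_coordinates} for the element $\gamma$, and take $c\in L$ with $|c|=\ee^{-r}$. Let $h_p$ be the map $z\mapsto k^{-1}(\alpha+cz)$, and extend this choice equivariantly. These frames depend rationally on the representation. Both at $\rho$ and at $|\cdot|_+$, the point $h_po$ lies at distance $r$ along the segment of $\gamma$.

The coefficients of the resulting tuple $y$ are fractions as above, and $\|y_e\|_+=\|y_e(\rho)\|$. By \eqref{eq_Schwarz} and Lemma \ref{lemma_balls}(i), $y(\rho')\in B(y(\rho),t)$. Hence $|f(\rho')|\leq|f|_{S',t}$ for every $S'$, as required. Proposition \ref{prop_tame} completes the proof.
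\end{proof}

\subsection{An obstruction from Frobenius}\label{section_Frobenius}
Suppose that the edges at each vertex of a graph are divided into three \emph{gates}. A path is \emph{legal} if it never enters and leaves a vertex through the same gate. Write $\mu_e(w)$ for the number of times that $w$ crosses $e$, in either direction.

\begin{lemma}\label{lemma_gates}
Let $y$ be a tuple on such a graph, and let $r>0$. Suppose that in $\BT$ the edges of each gate share an initial segment of length $r$, and that different gates point in different directions. Then there are $c_e\in L^\times$ such that every legal loop $w$ satisfies
\[
\Big|\tau_w(y)\prod_ec_e^{-\mu_e(w)}-1\Big|\leq\ee^{-r}\ .
\]
\end{lemma}

\begin{proof}
Choose the frames so that the three shared segments point towards $0,1,\infty$. Represent these points by vectors $\xi_0,\xi_1,\xi_2$ with pairwise determinants $\pm1$. If $e$ runs from gate $i$ to gate $i'$, then a lift of $y_e$ to $\SL_2$ has the form $\lambda_e\big(\xi_i\det(\xi_{i'},\cdot)+u\big)$, where the entries of $u$ are at most $\ee^{-r}$. Its inverse has the same form, up to sign, with $i$ and $i'$ exchanged. So the trace along $w$ is $\pm\prod\lambda_e^{\mu_e(w)}$, up to a relative error $\ee^{-r}$. Take $c_e=\lambda_e^2$.
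\end{proof}

Let $p>0$ be the residue characteristic. Let $\Theta$ be the graph with four edges $a,b,c,d$ of length one from $v_0$ to $v_1$. A bar denotes reversal. The gates at $v_0$ are $\{a,d\},\{b\},\{c\}$. The table gives the gates at $v_1$, a map $\phi\colon\Theta\rightarrow\Theta$, a vector $u$ and two loops $V$ and $w$.
\[
\begin{array}{c|c|c}
&p=2&p=2k+1\\ \hline
\textrm{gates at }v_1&\{a\},\{b,d\},\{c\}&\{a\},\{b\},\{c,d\}\\
\phi(a)&a\bar b&(a\bar c)^ka\\
\phi(b)&b\bar c&b\bar d(b\bar a)^{k-1}b\\
\phi(c)&c\bar d&c\bar b(c\bar a)^{k-1}c\\
\phi(d)&a\bar c&a\bar b(c\bar a)^{k-1}c\\
u&(1,1,2,1)&(kp-2,\ p,\ kp-1,\ 1)\\
V&a\bar cb\bar c&(a\bar c)^{2k^2-2}(a\bar b)^k(c\bar b)^{k+1}\\
w&a\bar ba\bar cb\bar c(d\bar c)^2&(a\bar c)^{4k^2-3}(a\bar b)^{2k-1}(c\bar b)^{2k+1}(d\bar b)^2
\end{array}
\]
The following facts can be read off.
\begin{itemize}
\item The image of each edge is a legal path of length $p$. Edges in one gate have images that begin with the same edge at that end. Different gates at a vertex go to different gates, and the gates at $v_0$ are preserved.
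\item The transition matrix of $\phi$ is primitive and multiplies the edge count $u$ by $p$.
\item The path $Vd$ is legal, begins with $a$ and has edge count $u$. The loop $w$ is legal and has edge count $2u$.
\end{itemize}
Moreover $\phi$ is surjective on $\pi_1$, and so is a homotopy equivalence. For odd $p$ we have $\phi(d\bar c)\simeq a\bar c$, from which one recovers $a,c,b,d$ in turn. For $p=2$, the images of $d\bar b$, $a\bar b$, $c\bar b$ are $a\bar b$, $a\bar bc\bar b$, $c\bar dc\bar b$, and these generate.

\begin{proof}[Proof of Theorem \ref{thm_p}(ii)]
We construct two sequences in $\CV_g$ that have the same limit in $D_g$, but whose fibers stay apart.

Let $\Gamma$ be the wedge at $v_0$ of two copies $\Theta_1,\Theta_2$ of $\Theta$ and of $g-6$ loops of length $|w|/(p-1)$. Identify $F$ with $\pi_1(\Gamma)$. Let $\Phi$ act as $\phi$ on each $\Theta_i$ and send each extra loop $e$ to $ew_1$. Define $T_n\in\CV_g$ by
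\[
\ell_{T_n}(\gamma)=p^{-n}\ell_\Gamma(\Phi^n\gamma)\ .
\]
The map $\Phi$ induces $1$-Lipschitz maps $T_n\rightarrow T_{n+1}$. So the $T_n$ converge to a tree $T$ and have $1$-Lipschitz maps to it. We have $\ell_T(w_i)=|w|>0$. By Theorem \ref{thm_trees}(ii), $T$ has trivial arc stabilizers. Its covolume is zero, so it has no simplicial edges and lies in $D_g$. The function $U=\tau_{w_1}/\tau_{w_2}$ is regular near the fiber over any positive multiple of $T$.

Let $\Gamma'$ be obtained from $\Gamma$ by identifying $d_1$ and $d_2$ to a single edge $d$. On the resulting seven edges from $v_0$ to $v_1$, merge the corresponding gates of the two copies. Define $\kappa\colon\Gamma\rightarrow\Gamma'$ by
\[
d_1\longmapsto V_2d\ ,\qquad d_2\longmapsto V_1d\ ,
\]
and by the identity on the other edges. As $V$ does not involve $d$, this is a homotopy equivalence. It preserves gates and legality on each $\Theta_i$. The loops $\kappa w_1$ and $\kappa w_2$ have the same edge count, namely twice that of $V_1$, $V_2$ and $d$ together. Fold the edges in each gate of $\Gamma'$ along their first third, and call the resulting metric graph $\Gamma''$.

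Fix $\eta>0$ with $|p|\leq\ee^{-\eta}$ in $K$, and define $T'_n\in\CV_g$ by
\[
\ell_{T'_n}(\gamma)=\eta p^{-n}\ell_{\Gamma''}(\kappa\Phi^n\gamma)\ .
\]
For fixed $\gamma$, the reduced loop $\Phi^n\gamma$ consists of a bounded number of subpaths of paths $\Phi^n(e)$. Apart from at most one edge, each of them is a legal path in one $\Theta_i$. By the Perron--Frobenius theorem, its edge frequencies tend to those of $u$ as its length grows. So $\kappa$ multiplies its length asymptotically by a constant $c>0$. The cancellation between consecutive pieces is bounded \cite{Coo}. Hence $T'_n\rightarrow c\eta T$.

Let $x$ be any point over $T'_n$, and view it as a representation of $\pi_1(\Gamma'')$. Put
\[
U_i=\tau_{\kappa\phi^iw_1}\big/\tau_{\kappa\phi^iw_2}\qquad\textrm{and}\qquad r_i=\tfrac13\eta p^{i-1-n}\ ,
\]
so that $U_n=U(x)$. Lemma \ref{lemma_gates}, applied to the seven edges of $\Gamma'$, gives $|U_0-1|\leq\ee^{-r_1}\leq\ee^{-r_{-1}}$. It also applies, with $r=r_i$, to the tuple on each copy of $\Theta$ that is pulled back along $\kappa\phi^i$. Since $\phi w$ has $p$ times the edge count of $w$, we get
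\[
|U_{i+1}/U_i^p-1|\leq\ee^{-r_i}\ .
\]
For $|z|\leq1$ we have $|(1+z)^p-1|\leq\max(|p|,|z|^p)$, and $pr_{i-1}=r_i$. By induction $|U_i-1|\leq\ee^{-r_{i-1}}$ for $i\leq n$. Therefore
\[
|U-1|\leq\ee^{-\eta/(3p^2)}<1\qquad\textrm{on the fiber over every }T'_n\ .
\]

Finally let $T''_n$ be obtained from $c\eta T_n$ by multiplying the edge lengths of $\Theta_2$ by $1+\frac1n$. Again $T''_n\rightarrow c\eta T$. On the fiber over $T''_n$ we have $|U|<1$, and so $|U-1|=1$. Thus no section of $\trop$ is continuous at $c\eta T$.
\end{proof}

\end{document}
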